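\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Zz}{\mathcal Z}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Yy}{\mathcal Y}
\newcommand{\Mm}{\mathcal M}
\newcommand{\Ww}{\mathcal W}
\newcommand{\Bb}{\mathcal B}
\newcommand{\TT}{\mathfrak T}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The limit law of distances at criticality]{The limit law of distances in critical preferential attachment networks}
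\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small{\bf Abstract:} We determine the typical distance in preferential attachment networks with power law exponent three, including its random term of constant order. For every concave attachment rule with $f(k)/k\to\frac12$, the distance of two random vertices in the giant component is tight around an explicit centring $t_N$, and its fluctuations are given by the time delays of two independent branching processes. For the rules $f(k)=\frac k2+(\frac\alpha2+o(1))\frac k{\log k}$, Dereich, M\"onch and M\"orters found the leading term $\frac1{1+\alpha}\frac{\log N}{\log\log N}$. We show that in this case the distance is, with high probability, equal to $\lceil t_N+T+T'\rceil$, where $T$ and $T'$ are independent copies of an atomless random variable. For their model rules, $t_N$ is a logarithmic integral of $\log N$ with a negative correction of order $\log\log\log N$.}
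\end{quote}

{\footnotesize\noindent\emph{MSC Classification:} Primary 05C82. Secondary 05C80, 60J80.}

\section{Background and Motivation}

Distances in scale-free networks change their order of magnitude when the power law exponent $\tau$ crosses the value three. In the {\bf configuration model} they are well understood on both sides of this value. They are of order $\log N$ for $\tau>3$ and of order $\log\log N$ for $2<\tau<3$, and their bounded fluctuations are described by branching process limits \cite{HHV05,HHZ07}.

For {\bf preferential attachment models} with $2<\tau<3$, the leading term was found in \cite{DMM12}. For affine rules the fluctuations around it are tight, see Jorritsma and Komj\'athy \cite{JK20} and the work of M\"onch cited there. For $\tau>3$ and fixed outdegree, van der Hofstad and Zhu \cite{HZ25} identified the leading term.

At $\tau=3$, Bollob\'as and Riordan \cite{BR04} obtained the asymptotics $\log N/\log\log N$ for the Barab\'asi--Albert model. The work closest to ours is that of Dereich, M\"onch and M\"orters \cite{DMM17}. They considered the model of \cite{DM09} with a concave attachment rule
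\begin{equation}\label{eq:alpha}
f(k)=\frac k2+\frac\alpha2\,\frac k{\log k}+o\Big(\frac k{\log k}\Big),
\end{equation}
where $\alpha>0$, and proved that typical distances are $(\frac1{1+\alpha}+o(1))\log N/\log\log N$. They left open the problem of expressing the distance in terms of a general rule $f$. To our knowledge, no published result for this model at $\tau=3$ goes beyond the leading term.

In this paper we treat every critical concave rule, and we replace the error $o(\log N/\log\log N)$ by a limit law at the scale of a single edge. The main difficulty is that the growth rate of a neighbourhood depends on its current size. For instance, under \eqref{eq:alpha}, an error of a constant factor in this rate changes the distance by an amount of order $\log N/(\log\log N)^2$.

\section{Statement of the main results}

Let $f\colon\mathbb N_0\to(0,\infty)$ be concave. The graph $\Gg_1$ consists of the vertex $1$. To obtain $\Gg_{N+1}$ we join the new vertex $N+1$ to each $v\le N$ independently with probability $1\wedge f(\Zz[v,N])/N$, where $\Zz[v,N]$ counts the neighbours of $v$ in $\{v+1,\dots,N\}$. We write $d_N$ for the graph distance in $\Gg_N$ and $\Cc_N$ for the largest component. Our only standing assumption is criticality,
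\begin{equation}\label{eq:crit}
\lim_{k\to\infty}f(k)/k=\tfrac12 .
\end{equation}

To define the centring, let $(Z_t)$ be the pure birth process with rates $f(k)$ and $Z_0=0$. Put
\[
\psi(x)=\e^{-x/2}\,\EE f(Z_x),\quad \Psi(x)=\int_0^x\psi,\quad h=\frac\Psi\psi,\quad
\rho=\prod_{k\ge0}\frac{(f(k)+\frac12)^2}{f(k)(f(k)+1)}\in(1,\infty).
\]
Let $H$ be the symmetric kernel on $[0,\infty)\times\{0,1\}$ given by $H((x,1),(y,1))=0$ and
\begin{equation}\label{eq:H}
H((x,0),(y,0))=\psi(|x-y|),\qquad H((x,1),(y,0))=\sqrt{\rho-1}\,\psi(x-y)\one\{x>y\}.
\end{equation}
Let $\lambda(x)$ be its largest eigenvalue on $L^2([0,x]\times\{0,1\})$. We shall see that $h(x)\to\infty$ and $\lambda\asymp\Psi$. Fix a large $x_0$ and set
\begin{equation}\label{eq:tN}
G(x)=\frac12\int_{x_0}^x\Big(\frac{2/h(y)}{\artanh(2/h(y))}-\frac1y\Big)\frac{dy}{\log\lambda(y)},\qquad
t_N=2G(\log N)+\frac{\log\log N}{\log\lambda(\log N)} .
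\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be concave and satisfy \eqref{eq:crit}, and let $U,V$ be chosen independently and uniformly from $\Cc_N$. There is a random vector $(T_0,T_1)\in\mathbb R^2$, whose law does not depend on $N$, such that $(\Gg_N,U,V)$ can be coupled with independent copies $(T_0,T_1)$ and $(T_0',T_1')$ as follows. With
\[
D(t)=\min\big\{n\in\mathbb Z\colon n\ge t+T_i+T_j'\text{ for some }i,j\in\{0,1\}\text{ with }i+j\equiv n\bmod2\big\},
\]
we have, for every $\eps>0$,
\[
D(t_N-\eps)\le d_N(U,V)\le D(t_N+\eps)\quad\text{with high probability as }N\to\infty .
\]
In particular, $d_N(U,V)-t_N$ is tight. The variable $T_0\wedge T_1$ is unbounded above.
\end{theorem}

Hence, for all but countably many $s$, the variable $d_N(U,V)-2\lfloor t_N/2\rfloor$ converges in law to $D(s)$ along any subsequence with $t_N-2\lfloor t_N/2\rfloor\to s$. The limit has unbounded support, so the distance is not concentrated on finitely many values. For the rules of \cite{DMM17}, both the parity and the $\eps$ can be removed.

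\begin{theorem}\label{thm:exact}
Suppose in addition that $\sup_x\psi(2x)/\psi(x)<\infty$. This holds whenever $f$ satisfies \eqref{eq:alpha} with $\alpha\ge0$. Then $T:=T_0=T_1$ has no atoms and
\[
d_N(U,V)=\lceil t_N+T+T'\rceil\quad\text{with high probability as }N\to\infty.
\]
\end{theorem}

Outside this class we do not prove that the delays are atomless, nor do we decide when $T_0=T_1$. The next result evaluates the centring in the main examples. Here $\li$ is the logarithmic integral.

\begin{cor}\label{cor}
Under \eqref{eq:alpha} we have $t_N\sim\frac1{1+\alpha}\frac{\log N}{\log\log N}$. If $\alpha>0$ and the remainder in \eqref{eq:alpha} is $O(k/(\log k)^2)$, then
\begin{equation}\label{eq:li}
t_N=\frac{\li(c_f\log N)}{(1+\alpha)c_f}-b_f\log\log\log N+\mathrm{const}+o(1),
\end{equation}
with the constants $b_f,c_f>0$ given in \eqref{eq:consts}. If $f(k)=\frac k2+\beta$, then \eqref{eq:li} holds with $\alpha=0$, $b_f=1$ and $c_f=\sqrt{\beta/2}\big/\arctan(1/\sqrt{2\beta})$.
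\end{cor}

The idea of the proof is as follows. Give the vertex $v$ the age $\log(N/v)$ and the score $\sqrt{N/v}$. A neighbourhood of total score $\e^{L/2}$ effectively sees the ages up to $L$, so its score grows by a factor of about $\lambda(L)$ in each step. The function $G$ converts this growth into a clock. Each neighbourhood lags behind the clock by a random delay, and we prove that this delay converges. If $\psi$ grows quickly, paths tend to alternate between young and old vertices, which is why we treat even and odd generations separately.

Scores and explorations with a moving truncation are taken from \cite{DMM17}, and the approximating tree from \cite{DM13}. Time delays of branching processes with infinite mean go back to Schuh and Barbour \cite{SB77}, and the use of branching process limits for distances to \cite{HHV05,HHZ07}. We place the truncation where one particle has as much score as the whole population, as in the theory of fronts with selection \cite{BDMM06,BBS13}. Lemma~\ref{lem:adia} is a discrete adiabatic theorem in the spirit of Kato \cite{K50}. Two neighbourhoods are joined by conditional path counting, as in \cite{HZ25}.

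\smallskip\noindent\emph{Notation.} We put $u=\log\Psi$ and $\ell=\log\lambda$. Constants $c,C>0$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

\section{Degree evolutions and local approximation}

\subsection{Degree asymptotics}
Write $m(t)=\EE f(Z_t)=\e^{t/2}\psi(t)$. By concavity, $\Delta f(k)=f(k+1)-f(k)$ decreases to $\frac12$.

\begin{lem}\label{lem:psi}
The function $\psi$ is nondecreasing and log-concave, and $\psi'/\psi\to0$. Moreover $\e^{-x/h(x)}\le h'(x)\le1$, and $u$ is concave with $u'=1/h\to0$. For large $x$ we have $\log x\le u(x)+C$ and $x/u(x)\le h(x)\le x$, and $x/u(x)$ increases to infinity. With $h=h(x)$ and $r,s\ge0$,
\begin{gather}
\psi(x-s)\ge(1-s/h)\psi(x),\qquad \Psi(x-s)\le\e^{-s/h}\Psi(x)\qquad(s\le x),\label{eq:down}\\
\psi(x+s)\le\e^{s/h}\psi(x),\qquad \psi(0)\psi(r+s)\le\psi(r)\psi(s),\label{eq:up}\\
\int_0^\infty\big|\psi(x-s)\one\{s\le x\}-\psi(x)\e^{-s/h}\big|\,ds\le4h'(x)\Psi(x).\label{eq:exp}
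\end{gather}
\end{lem}

\begin{proof}
The function $q_k(t)=f(k)\PP(Z_t=k)$ is the density of a sum of independent exponential variables, so it is log-concave. Hence
\[
q_{k+1}(t)/q_k(t)=\int_0^tf(k+1)\e^{-f(k+1)s}\,q_k(t-s)/q_k(t)\,ds
\]
is nondecreasing in $t$. The distributions $(q_k(t)/m(t))_k$ therefore increase stochastically in $t$, and they escape to infinity. It follows that $g:=\psi'/\psi=\sum_k(\Delta f(k)-\frac12)q_k/m$ decreases to zero. In particular $h\to\infty$.

We have $h'=1-gh$ and $\psi(x-s)\le\psi(x)\e^{-g(x)s}$. Integrating the latter gives $gh\le1-\e^{-gx}\le1-\e^{-x/h}$, which proves the bounds on $h'$. Since $u$ is concave, $u\to\infty$ and $u'\to0$, we have $u-xu'\to\infty$. This gives the claims for large $x$.

The first bound in \eqref{eq:down} follows from $\psi(x-s)\ge\Psi(x-s)/h\ge(\Psi(x)-s\psi(x))/h$. The other bounds in \eqref{eq:down} and \eqref{eq:up} follow from log-concavity. Both functions in \eqref{eq:exp} have integral $\Psi(x)$, which settles the case $h'\ge\frac12$. Otherwise we use that both lie below $\psi(x)\e^{-g(x)s}$, whose integral is $\Psi(x)/(1-h'(x))$.
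\end{proof}

Let $m_j$ be the $j$th factorial moment density of the jump times of $Z$, and put $R(s,t)=m_2(s,t)/(m(s)m(t))$. Let $J_v$ be the set of neighbours $w>v$ of the vertex $v$. The sets $J_v$ are independent. Put $p_{vw}=\psi(|\log(w/v)|)/\sqrt{vw}$, and fix $v_0\ge2$ with $f(k)\le k+v_0$ for all $k$.

\begin{lem}\label{lem:corr}
\emph{(i)} We have $R\ge1$ and $m_j(t_1,\dots,t_j)\le C_j\prod_i m(t_i)$. There is a bounded function $\nu\ge0$ with
\[
|\log(R(s,t)/\rho)|\le\nu(s)+\nu(t),\qquad\int_0^x\nu\psi\le C\psi(x).
\]
\emph{(ii)} We have $\EE f(Z_t)^2\le Cm(t)^2$ and $\EE f(\Zz[v,n])^2\le Cm(\log\frac nv)^2$. For finite $J\subset\{v+1,v+2,\dots\}$ we have $\PP(J\subset J_v)\le C_{|J|}\prod_{w\in J}p_{vw}$. If $v\ge v_0$, the reverse inequality holds with a constant $c_{|J|}$.
\end{lem}

\begin{proof}
For $a>0$ let $\Lambda_a(k)=\prod_{j<k}(1+a/f(j))$, and put $\Lambda=\Lambda_{1/2}$. Then $\e^{-at}\Lambda_a(Z_t)$ is a martingale, and $\Lambda_a\asymp\Lambda^{2a}$ because $\sum f(j)^{-2}<\infty$. So $M_t=\e^{-t/2}\Lambda(Z_t)$ is a martingale with mean one, and $\EE[M_t^q\mid Z_s]\le C_qM_s^q$ for $s\le t$ and $q>0$.

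The ratio $f/\Lambda$ is nondecreasing. Define $\phi$ by
\begin{equation}\label{eq:phi}
\phi(2\log\Lambda(k))=f(k)/\Lambda(k),
\end{equation}
by log-linear interpolation, and by $\phi=f(0)$ on the negative axis. Since $\Delta f\to\frac12$, we have $(\log\phi)'\to0$. Hence $\phi(t+r)\le C_b\e^{br}\phi(t)$ for all $r\ge0$ and $b>0$. By definition,
\[
f(Z_t)=\e^{t/2}M_t\,\phi(t+2\log M_t).
\]
The moment bounds give $\|M_t\one\{2|\log M_t|\ge j-1\}\|_2\le C\e^{-j/2}$. Therefore
\[
\nu_0(t):=\|\e^{-t/2}f(Z_t)-\phi(t)M_t\|_2\le C\sum_{j\ge1}\e^{-j/2}\big(\phi(t+j)-\phi(t-j)\big).
\]
This shows that $\nu_0\le C\phi$, $\nu_0=o(\phi)$ and $\int_0^x\nu_0\le C\phi(x)$. As $|\psi-\phi|\le\nu_0$, we get $\psi\sim\phi$. Hence $f(Z_t)\le Cm(t)(1+M_t)^2$. A jump multiplies $M$ by a bounded factor, so successive conditioning gives the upper bounds on $m_j$ and on $\EE f(Z_t)^2$.

In discrete time, $\Lambda_a(\Zz[v,n])/\prod_{i=v}^{n-1}(1+a/i)$ is a supermartingale. The same argument with $t=\log\frac nv$ gives the upper bounds in (ii). If $v\ge v_0$, the truncation at one is never active and these processes are martingales. By the Paley--Zygmund inequality, $\sqrt{v/n}\,\Lambda(\Zz[v,n])\ge c$ with probability at least $c$. This gives the lower bound for $|J|=1$. Construct $\Zz[v,\cdot]$ from independent uniform variables. The jump indicators are then decreasing functions of these variables, and Harris' inequality gives the lower bound for all $J$.

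Finally, let $s<t$ and $m^{(k)}(r)=\EE[f(Z_r)\mid Z_0=k]$. Then $m_2(s,t)=\EE[f(Z_s)m^{(Z_s+1)}(t-s)]$. As $f(k)$ and $m^{(k)}$ increase in $k$, we have $R\ge1$. By the Feynman--Kac formula, $m^{(k)}(r)/f(k)$ is the expectation of $\exp\int_0^r\Delta f$ along a birth process with rates $f(\cdot+1)$ started in $k$. It is therefore nonincreasing in $k$, cf.\ \cite[Lemma~2.5]{DM13}. Hence
\[
0\le m_2(s,t)-\EE f(Z_s)f(Z_t)\le\Delta f(0)\,m(t).
\]
We also have $0\le\rho-\Lambda(k)^2/\Lambda_1(k)\le C/(k+1)\le C/\Lambda(k)$. So $\EE M_sM_t=\EE M_s^2=\rho+O(\e^{-s/2})$. Thus (i) holds with $\nu(t)=C(\nu_0(t)/\phi(t)+\e^{-t/2})$.
\end{proof}

\subsection{Local approximation}
We use the idealised neighbourhood tree $\TT$ of \cite{DM13}, defined as follows. Each particle has an \emph{age}, and the age of the root is standard exponential. A particle of age $x$ has two independent sets of children.
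\begin{itemize}
\item The ages $y>x$ of its older children form a Poisson process with intensity $\e^{-(y-x)}m(y-x)$.
\item Its younger children have the ages $x-t$, where $t$ runs through the jump times of a copy of $Z$ in $[0,x]$. If its parent is younger, of age $x-s$, we use the reduced Palm version of $Z$ at $s$. That is, we weight the law of $Z$ on $[0,s)$ by $f(Z_s)/m(s)$ and force a jump at time $s$, which produces no child.
\end{itemize}
The intensity of children at age $y$ is therefore $\e^{(x-y)/2}\psi(|x-y|)$, multiplied by $R(s,x-y)$ if both parent and child are younger. The \emph{score} of a particle $v$ of age $x_v$ is $\xi(v)=\e^{x_v/2}$. The score of a set is the sum of the scores of its elements. Let $S_k$ be the score of the $k$th generation $\TT_k$, let $(\Ff_k)$ be the natural filtration, and let $\Ss$ be the event of survival.

For the rest of this section put $L=\log N$ and $\Psi=\Psi(L)$, so that $L+\psi(L)\le C\Psi$. Let $c_v=\sum_{i=v}^{N-1}1/i$ and $c_0=\infty$. A particle with age in the cell $[c_v,c_{v-1})$ receives the \emph{label} $v$. Its age is $\log(N/v)+O(1/v)$ if $v\ge2$, and in all cases $v^{-1/2}\le C\xi/\sqrt N$.

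Let $U,V$ be independent and uniform in $[N]$. \emph{Exploring} a vertex means revealing all its edges, which makes its neighbours \emph{discovered}. We explore around $U$ and $V$ alternately, one generation at a time. At \emph{stage} $(k,l)$, where $l\in\{k-1,k\}$, we have explored the vertices within distance $k-1$ of $U$ and within distance $l-1$ of $V$.

Let $\TT'$ be an independent copy of $\TT$. Call the stage \emph{regular} if the following two conditions hold.
\begin{itemize}
\item The labels give an isomorphism from the union of generations $0,\dots,k$ of $\TT$ and $0,\dots,l$ of $\TT'$ onto the graph revealed so far, mapping the roots to $U$ and $V$.
\item The sum of $v^{-1/2}$ over all discovered vertices is at most $\Psi^{-5}$.
\end{itemize}

\begin{prop}[Coupling]\label{prop:couple}
There is a coupling of $(\Gg_N,U,V)$ with $(\TT,\TT')$ with the following properties.
\begin{enumerate}
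\item[(i)] With high probability, every stage at which the two trees have total score at most $\sqrt N\Psi^{-6}$ is regular.
\item[(ii)] Given the joint history $\Hh$ at a regular stage, the sets $J_v$ are independent. For any set $F$ of at most $r$ pairs of unexplored vertices, $\PP(F\subset\Gg_N\mid\Hh)\le C_r\prod_{vw\in F}p_{vw}$. The reverse inequality holds with a constant $c_r$ if all these vertices are at least $v_0$.
\end{enumerate}
\end{prop}

\begin{proof}
The label of a root equals $v\ge2$ with probability $(1+O(1/v))/N$, so the roots can be coupled with $U,V$. We continue one explored vertex at a time, coupling the conditional laws. We stop at the first discrepancy, or when the sum of $v^{-1/2}$ exceeds $\Psi^{-5}$, and then complete graph and trees independently. In this way the conditional law of the graph depends only on its own history.

\emph{Conditioning.} For an unexplored vertex $v$, the set $J_v$ is conditioned to contain the parent of $v$, if $v$ has a younger parent, and to avoid the other explored vertices. Let $v\ge v_0$ and let $J$ be of bounded size. By Lemma~\ref{lem:corr}(ii) and a union bound, given $J\subset J_v$, the probability that $J_v$ contains a discovered vertex outside $J$ is $O(\Psi^{-4}v^{-1/2})$. Thus the avoidance changes the probabilities $\PP(J\subset J_v)$ by factors $1+O(\Psi^{-4}v^{-1/2})$. If $v<v_0$, then $v$ is undiscovered and the avoidance event has probability $1-o(1)$. This proves (ii).

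For (i) it now suffices to show that exploring $v$ produces a discrepancy with probability $O(\Psi^4v^{-1/2})$. Let $x$ be the age of the corresponding particle. In the graph and in the tree, the probability of hitting a discovered label is $O(\Psi v^{-1/2})$.

\emph{Younger neighbours.} From state $k$, the increment of $Z$ over a time $1/n$ is within total variation distance $Cf(k)^2/n^2$ of a Bernoulli variable with mean $f(k)/n$. So $(Z_{x-c_n})_{v\le n\le N}$ and $\Zz[v,\cdot]$ can be coupled to agree outside an event of probability
\[
C/v+C\sum_{n=v}^Nm(\log\tfrac nv)^2/n^2\le C\Psi^3/v .
\]
Now let $y$ be an age in the cell of some $w>v$. The same bound holds if both processes receive a forced jump, at time $x-y$ and in the step from $w-1$ to $w$ respectively. With respect to these forced processes, the Palm law and the law conditioned on $w\in J_v$ have densities proportional to $f(Z_{(x-y)-})$ and $f(\Zz[v,w-1])$. These two variables agree when the coupling succeeds, and their $L^2$ norms are $O(m(x-y))$. By the Cauchy--Schwarz inequality, the two laws are within distance $C\Psi^{3/2}v^{-1/2}$, and
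\begin{equation}\label{eq:means}
\EE f(\Zz[v,w-1])=m(x-y)\big(1+O(\Psi^{3/2}v^{-1/2})\big).
\end{equation}

\emph{Older neighbours.} For undiscovered $w<v$, the events $v\in J_w$ are conditionally independent. Apply \eqref{eq:means} with the roles of $v$ and $w$ exchanged. It shows that the probability of $v\in J_w$ differs from the mean number of older children in the cell of $w$ by $O(p_{vw}\Psi^{3/2}w^{-1/2})$. This also holds for $w<v_0$, where both quantities are $O(p_{vw})$. These errors sum to $O(\Psi^{7/2}v^{-1/2})$. Poisson approximation costs a further $C\sum_wp_{vw}^2\le C\Psi^3/v$.
\end{proof}

\section{Score growth}

\subsection{Expected scores below a moving barrier}
Let $(L_k)$ be a sequence of ages, called the \emph{barrier}, and start from a finite population in generation $0$. A particle of generation $k$ is \emph{admissible} if, for each $1\le i\le k$, its ancestor in generation $i$ has age at most $L_i$. A \emph{peak} of $(x_0,\dots,x_n)$ is an index $0<i<n$ with $x_i>x_{i-1}\vee x_{i+1}$. Put $\psi^\pm=\e^{\pm\nu}\psi$ and
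\[
\Ww_n^\pm(x_0,x_n)=\int_0^{L_1}\!\!\cdots\!\int_0^{L_{n-1}}\rho^{\#\mathrm{peaks}}\prod_{i=1}^n\psi^\pm(|x_i-x_{i-1}|)\,dx_{n-1}\cdots dx_1 .
\]
Every step of a path is adjacent to at most one peak. So, by Lemma~\ref{lem:corr}(i), the expected score of the admissible descendants of a particle $v$ in generation $n$ has a density at age $y\le L_n$ between
\begin{equation}\label{eq:first}
c\,\xi(v)\Ww_n^-(x_v,y)\qquad\text{and}\qquad C\xi(v)\Ww_n^+(x_v,y).
\end{equation}

Let $X$ be the score of the admissible particles of generation $n$ with ages in a given set. For $v$ in generation $k$, let $X(v)$ be the $\Ff_k$-conditional expectation of the contribution of its descendants to $X$. By Lemma~\ref{lem:corr}(i), the second factorial moment measure of the offspring of any particle is at most a constant times the product of its intensities. Decomposing $X$ into martingale increments gives
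\begin{equation}\label{eq:var}
\Var X\le C\sum_{k=0}^n\EE\sum_{v\text{ in generation }k}X(v)^2 .
\end{equation}

Lemma~\ref{lem:spec} shows that $\ell=u+O(1)$ and $0\le\ell'\le C/h$. Define
\[
\Gamma=G^{-1},\qquad \Yy(t)=\frac{\e^{\Gamma(t+1)/2}}{\lambda(\Gamma(t+1))},\qquad\varpi(x)=\frac x{20u(x)}\le\frac{h(x)}{20}.
\]
The function $\varpi$ eventually increases to infinity. Evaluating $\ell,u,h$ at $\Gamma(t)$, we have
\begin{equation}\label{eq:flow}
\Gamma'(t)=2\ell\,(1+O(1/h)),\qquad\log\Yy(t)=\tfrac12\Gamma(t)+O(u/h),\qquad(\log\Yy)'(t)\sim u.
\end{equation}
In particular, for bounded $s$ we have $u(\Gamma(t+s))\sim u$ and
\begin{equation}\label{eq:lin}
\log\Yy(t+s)=\tfrac12\Gamma(t+s)+o(u)=\tfrac12\Gamma(t)+(s+o(1))u .
\end{equation}

We divide time into the overlapping blocks $\mathbb B_j=\{t\colon2^{j-1}\le u(\Gamma(t))\le2^{j+2}\}$. Suppose that $t,t+n\in\mathbb B_j$ and $L_k=\Gamma(t+k)$. Since $u(L_k)-u(L_{k-1})\ge c2^j/h(L_k)$,
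\begin{equation}\label{eq:harm}
\sum_{k=0}^n1/L_k\le\sum_{k=0}^n1/h(L_k)\le C.
\end{equation}
Choose any dividing points $b_k\in[0.45L_k,0.55L_k]$. Put $\Mm_k(x)=\Yy(t+k)$ for $x\le b_k$, and $\Mm_k(x)=\e^{L_k/2}$ for $x>b_k$. The following estimate is the analytic core of the paper. It is proved in Appendix~\ref{app}.

\begin{prop}[Path estimate]\label{prop:path}
There are numbers $E_j\ge2^{9j/10}$ with $\sum_j2^{-j}E_j<\infty$ such that, in the setting above, for large $j$ and all $n\ge1$,
\[
\Ww_n^\pm(x,y)\le\e^{E_j}\frac{\Mm_n(y)}{L_n\Mm_0(x)}\qquad\text{for }x\le L_0,\ y\le L_n .
\]
If $n$ is even, $x\le2\varpi(L_0)$ and $y\le2\varpi(L_n)$, the reverse inequality holds with $\e^{-E_j}$ in place of $\e^{E_j}$.
\end{prop}

Put $\tau_j=20\cdot2^{-j}E_j$. These time shifts are summable. By \eqref{eq:flow}, if $u(\Gamma(t))\ge2^j(1-o(1))$, a shift of $t$ by $\tau_j$ changes both $\Yy$ and $\e^{\Gamma/2}$ by a factor of at least $\e^{10E_j}$.

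\subsection{Convergence of the delays}
Call a population \emph{$t$-rich} if its particles of age at most $\varpi(\Gamma(t))$ have score at least $\Yy(t)$. Fix a large $t_*$. Let $\theta_k$ be the largest $t\ge t_*$ for which $\TT_k$ is $t$-rich, and put $\theta_k=t_*$ if there is none.

\begin{lem}[Lower bound for the growth]\label{lem:low}
There is a function $\delta(t)\downarrow0$ such that, if $\TT_k$ is $t$-rich and $n$ is even, then $\PP(\theta_{k+n}\ge t+n-\delta(t)\mid\Ff_k)\ge1-\delta(t)$.
\end{lem}

\begin{proof}
Let $2^j\le u(\Gamma(t))<2^{j+1}$. Put $s=t-\tau_j$, $L_i=\Gamma(s+i)$ and $E=E_j$. Keep only the particles of age at most $\varpi(\Gamma(t))\le2\varpi(L_0)$. Their score is $\e^M\Yy(s)$ for some $M\ge10E$.

Let $n\ge2$ be even with $s+n\in\mathbb B_j$, and write $\Yy_n=\Yy(s+n)$. Let $X$ be the score of the admissible particles of age at most $\varpi(L_n)$ after $n$ generations. Proposition~\ref{prop:path} gives $\EE X\ge\e^{M-2E}\Yy_n$. It also gives $X(v)\le C\e^E\xi(v)\Yy_n/\Mm_i(x_v)$ for $v$ in generation $i$. The term $i=0$ in \eqref{eq:var} is thus at most $C\e^{M+2E}\Yy_n^2$. Each term $i\ge1$ is at most
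\[
C\e^{M+3E}\,\frac{\Yy_n^2}{L_i}\int_0^{L_i}\frac{\e^{y/2}}{\Mm_i(y)}\,dy\le C\e^{M+3E}\,\frac{\Yy_n^2}{L_i}.
\]
By \eqref{eq:harm}, $\Var X\le\e^{M+4E}\Yy_n^2$. By Chebyshev's inequality, generation $n$ is $(s+n)$-rich with probability at least $1-\e^{-E}$.

Apply this up to the first even $n$ with $u(L_n)\ge2^{j+1}$, or up to the target generation if that comes earlier. Then repeat with $j+1$, and so on. The lemma follows with $\delta(t)=\sum_{i\ge j}(\tau_i+\e^{-E_i})$.
\end{proof}

\begin{lem}[Upper bound for the growth]\label{lem:up}
For every $\delta>0$ there is $\kappa$ such that, for all $k$,
\[
\PP\big(S_0+\dots+S_k\le\e^{\Gamma(k+\kappa)/2}\big)\ge1-\delta .
\]
\end{lem}

\begin{proof}
Start the barrier at the time $s$ with $u(\Gamma(s))=2^{j_0}$, where $j_0$ is large, and advance its time by one in each generation. Whenever $u$ passes a power $2^j$ with $j>j_0$, advance the time by an extra $\tau_j$, keeping the current dividing point. All other dividing points are midpoints. The total extra time is bounded.

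Let $F$ be the expectation of $\sum\xi(v)/\Mm(x_v)$, summed over the admissible particles of the current generation. We discard the event that the root is older than a large constant, which has probability at most $\delta/3$. Then $F\le\e^{-2E_{j_0}}$ at the start. Suppose that $F\le\e^{-2E_j}$ at the start of the $j$th stretch. By Proposition~\ref{prop:path}, $F\le C\e^{-E_j}\le1$ throughout that stretch. The next extra shift restores $F\le\e^{-2E_{j+1}}$.

By \eqref{eq:up}, a particle $v$ has on average at most $C\xi(v)\e^{-y/2}\psi(y-x_v)$ children older than $y\ge x_v$. Apply Proposition~\ref{prop:path} with $y=L_k$. It shows that the barrier is first crossed in a given generation $k$ of the $j$th stretch with probability at most $C\e^{-E_j}/L_k$. By \eqref{eq:harm}, the probability of ever crossing is at most $C\sum_{j\ge j_0}\e^{-E_j}\le\delta/3$. Finally, $F\le1$ shows that the admissible particles of generation $k$ have expected score at most $\e^{\Gamma(k+\kappa_0)/2}$ for some $\kappa_0$. Markov's inequality and \eqref{eq:lin} complete the proof.
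\end{proof}

\begin{prop}[Delays]\label{prop:delay}
We have $\PP(\Ss)>0$. For $i\in\{0,1\}$, as $k\to\infty$ with $k\equiv i\bmod2$, the variable $k-\theta_k$ converges in probability on $\Ss$ to a finite limit $T_i$.
\end{prop}

\begin{proof}
Fix a large $t$. With probability at least $c(t)>0$, any given particle has a child that is older by an amount in $[1,2]$ and that itself has at least $\Yy(t)$ children of age at most one. Indeed, the Palm density of this child is at least $f(0)/m(2)$, and all birth rates are at least $f(0)$. Together with Lemma~\ref{lem:low}, this gives $\PP(\Ss)>0$.

It also shows that on $\Ss$ there is almost surely a $t$-rich generation of each parity. Apply Lemma~\ref{lem:low} at the first such generation and let $t\to\infty$. This shows that $k-\theta_k$ is tight from above on $\Ss$. Tightness from below follows from Lemma~\ref{lem:up}.

Put $A_k=\one_\Ss\arctan(k-\theta_k)$. Since $\theta_k\to\infty$ in probability on $\Ss$, Lemma~\ref{lem:low} gives $\sup_{n\text{ even}}\EE(A_{k+n}-A_k)^+\to0$. Hence $\EE A_k$ converges along each parity. It follows that $(A_k)$ is Cauchy in $L^1$ along each parity. The limits $T_i$ are finite by tightness.
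\end{proof}

From now on the indices of $T$ are read modulo two, and $T_i=\infty$ off $\Ss$. The vector in Theorem~\ref{thm:main} is $(T_0,T_1)$ conditioned on $\Ss$.

The delays also control conditional expectations over a bounded number of steps. For a large $L$ put
\[
K\chi(x)=\int_0^L\psi(|x-y|)\chi(y)\,dy,\qquad J=[0,\varpi(L)/2],\qquad y_r=\sum_{v\in\TT_k}\xi(v)K^r\one_J(x_v).
\]

\begin{lem}\label{lem:pred}
Fix $r\ge1$, and let $k,L\to\infty$ with $G(L)-k$ bounded. Then, on $\Ss$,
\[
\log y_r\le L/2+u(L)\big(k+r-T_{k+r}-G(L)+o_\PP(1)\big).
\]
\end{lem}

\begin{proof}
Write $u=u(L)$. Choose $k'\in\{k-1,k\}$ with $k'\equiv k+r\bmod2$. Then $\hat T=k'-\theta_{k'}$ is $\Ff_k$-measurable, and $\hat T-T_{k+r}\to0$ in probability on $\Ss$. It suffices to show, for fixed $\eps$ and $\kappa$, that the event
\[
\mathcal E=\big\{|\hat T|\le\kappa,\ y_r>\e^{2\eps u}\,\Yy(k+r-\hat T)\big\}\in\Ff_k
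\]
has vanishing probability.

Let $B$ be a large constant. Starting from $\TT_k$, use the constant barrier $L'=L-Bu$, and let $X$ be the score of the admissible particles in $\TT_{k+r}$ with ages in $J$. Multiply all integration variables in $K^r\one_J$ by $L'/L$. This moves each of them by at most $Bu$. Since $\psi(2Bu)=\e^{o(u)}$, \eqref{eq:up} and \eqref{eq:first} give $\bar X:=\EE[X\mid\Ff_k]\ge\e^{-o(u)}y_r$.

In generations after the $k$th we have $X(v)\le C\e^{L'/2+ru}$. So \eqref{eq:var} yields
\[
\Var(X\mid\Ff_k)\le C\bar X^2+C\e^{L'/2+ru}\bar X.
\]
On $\mathcal E$ we have $\bar X\ge\e^{L/2-Cu}$, with $C$ independent of $B$. For large $B$ the variance is therefore $O(\bar X^2)$. By the Paley--Zygmund inequality, on $\mathcal E$ we have $X\ge\bar X/2$ with conditional probability at least $c$. In that case $\theta_{k+r}\ge k+r-\hat T+\eps$ by \eqref{eq:lin}. By Proposition~\ref{prop:delay}, the probability that this occurs together with $|\hat T|\le\kappa$ tends to zero. Hence $\PP(\mathcal E)\to0$.
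\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $U,V$ first be uniform in $[N]$, and use the coupling of Proposition~\ref{prop:couple}. Put $L=\log N$, and evaluate $u,\Psi,\varpi$ at $L$. Primes on $T$ and $y_r$ refer to the tree $\TT'$. Note that $\log L=u\,(t_N-2G(L)+o(1))$.

Fix $\delta>0$. Choose $\kappa$ as in Lemma~\ref{lem:up}, and so large that $\PP(\Ss,\,|T_0|\vee|T_1|>\kappa)\le\delta$. Put $k=\lfloor G(L)\rfloor-\kappa-10$. By \eqref{eq:lin}, $\e^{\Gamma(k+2+\kappa)/2}\le\sqrt N\Psi^{-7}$. So, outside an event of probability $4\delta+o(1)$, the delays of each surviving tree are bounded by $\kappa$ and the four stages
\begin{equation}\label{eq:stages}
(k,k),\quad(k+1,k),\quad(k+1,k+1),\quad(k+2,k+1)
\end{equation}
are regular. We work on this event and let $\delta\downarrow0$ at the end.

At a regular stage $(k_1,k_2)$, a \emph{bridge} is a self-avoiding path from a label of $\TT_{k_1}$ to a label of $\TT'_{k_2}$ whose interior vertices are undiscovered. The distance $d_N(U,V)$ equals $k_1+k_2$ plus the length of a shortest bridge in $\Gg_N$. If one of the trees dies out, then with high probability it does so before generation $k$, and $U$ and $V$ are not connected. Assume now that both trees survive. Only bridges of bounded length will be needed.

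\subsection{Lower bounds for distances}
We first show that
\begin{equation}\label{eq:harnack}
K\one_J(x)\ge cLu^{-2}\psi(x)\qquad\text{for }0\le x\le L.
\end{equation}
If $x\le\varpi/8$, integrate over $y\in[\varpi/4,\varpi/2]$. Otherwise integrate over $y\le\varpi/(16u)\le h(x)/2$ and use \eqref{eq:down}.

On the reflected interval $L-J$ we have $K\one_J\ge c\psi(L)L/u$. So the reflection of \eqref{eq:harnack} gives $K^2\one_J(y)\ge cL^2u^{-3}\psi(L)\psi(L-y)$. By log-concavity, $\psi(x-y)\psi(L)\le\psi(x)\psi(L-y)$ for $0\le y\le x\le L$. As $L\psi(L)\ge\Psi$, we obtain for all $x,y\in[0,L]$
\begin{equation}\label{eq:ranktwo}
\psi(|x-y|)\le\frac{Cu^5}{L\Psi^2}\big(K\one_J(x)\,K^2\one_J(y)+K^2\one_J(x)\,K\one_J(y)\big).
\end{equation}

Consider stage $(k,k)$. We bound the conditional expected number of bridges of length $r$ by Proposition~\ref{prop:couple}(ii), and replace the sums over labels by integrals over ages. This costs a constant factor, by \eqref{eq:up}. Applying \eqref{eq:ranktwo} to the last edge gives the bound
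\[
\frac{C_r\,u^5}{NL\Psi^2}\big(y_ry_2'+y_{r+1}y_1'\big).
\]
Put $n=2k+r$. By Lemma~\ref{lem:pred}, the logarithm of this bound is at most
\[
u\Big(n-t_N-\min_{i+j\equiv n}(T_i+T_j')+o_\PP(1)\Big).
\]
If $n<D(t_N-\eps)$, this is at most $-\eps u/2$ with high probability. There are boundedly many such $n>2k$. By Markov's inequality, $d_N(U,V)\ge D(t_N-\eps)$ with high probability.

\subsection{Upper bounds for distances}
The number $n=D(t_N+\eps)$ takes boundedly many values. All four pairs of parities occur in \eqref{eq:stages}. So one of these stages $(k_1,k_2)$ satisfies $k_1+k_2\equiv n\bmod2$ and $n\ge t_N+\eps+T_{k_1}+T'_{k_2}$. The number $r=n-k_1-k_2$ is even, bounded and at least two. We treat each possible stage and each possible $r$ separately.

Let $X$ be the number of bridges of length $r$ in $\Gg_N$ whose vertices are all at least $\Psi^{10r}$. Let $\Hh$ be the history at stage $(k_1,k_2)$. Let $Y$ and $Y'$ be the scores of the particles of age at most $2\varpi$ in $\TT_{k_1}$ and $\TT'_{k_2}$.

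To bound the mean from below, start and end at these particles, and let the interior ages alternate between $[L'-\varpi,L']$ and $[0,\varpi]$, where $L'=L-(10r+1)u$. In each of these windows, the sum of $1/v$ over undiscovered labels is asymptotic to $\varpi\to\infty$. The requirement that the interior vertices be distinct therefore costs only a constant factor. By \eqref{eq:down} and \eqref{eq:up}, each edge $vw$ of such a path has $p_{vw}\ge\e^{-o(u)}\psi(L)/\sqrt{vw}$. Hence
\[
\EE[X\mid\Hh]\ge\e^{-o(u)}\frac{YY'}N\psi(L)^r\varpi^{r-1}\ge\e^{-o(u)}\frac{YY'\Psi^r}{NL}.
\]
By Proposition~\ref{prop:delay} and \eqref{eq:lin}, $\log Y\ge L/2+u(k_1-T_{k_1}-G(L)-o_\PP(1))$, and similarly for $Y'$. So $\EE[X\mid\Hh]\ge\e^{\eps u/2}$ with high probability.

For the variance, note that vertex-disjoint bridges are present independently given $\Hh$. The union of two distinct intersecting bridges has one of boundedly many shapes. It is present with conditional probability at most $C\Psi^{2r}\prod_vv^{-\deg(v)/2}$, where the degrees are taken in the union. Interior vertices have degree at least two, and summing $1/v$ over such a vertex gives at most $CL$. End vertices have degree at least one, and summing $v^{-1/2}$ over such a vertex gives at most one. Since the union is not a single bridge, some vertex has degree larger than this minimum, which gives an extra factor $\Psi^{-5r}$. Therefore
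\[
\Var(X\mid\Hh)\le\EE[X\mid\Hh]+C\Psi^{4r-5r}.
\]
By Chebyshev's inequality, $d_N(U,V)\le D(t_N+\eps)$ with high probability.

\subsection{Completion of the proof}
We have shown that, with high probability, $U$ and $V$ are connected exactly when both trees survive, and that the claimed bounds then hold. We pass to $\Cc_N$ by the standard argument of \cite{H21}.

Put $p=\PP(\Ss)$. The coupling with two independent trees shows that the proportion of vertices in components of size at least $a$ converges in probability to $\PP(|\TT|\ge a)$. This limit decreases to $p$ as $a\to\infty$. Hence $|\Cc_N|/N\le p+o_\PP(1)$, and the probability that $U$ and $V$ are connected is at most $p\,\EE|\Cc_N|/N+o(1)$. Since that probability tends to $p^2$, we get $|\Cc_N|/N\to p$ in probability. The events $\{U\in\Cc_N\}$ and $\Ss$ then agree with high probability. Conditioning on $U,V\in\Cc_N$ gives the first assertion of the theorem.

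Finally, with positive probability the root has exactly one child and this child is younger. Its age then has a positive density on $(0,\infty)$, so the law of its subtree is equivalent to that of $\TT$. On this event, $T_0\wedge T_1$ exceeds the corresponding variable of the subtree by one. Hence $T_0\wedge T_1$ is unbounded above on $\Ss$.\qed

\section{Proofs of Theorem \ref{thm:exact} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Under \eqref{eq:alpha},
\[
\log\Lambda(k)=\log k-\sum_{2\le j<k}\frac{\alpha+o(1)}{j\log j}+\mathrm{const}+o(1).
\]
By \eqref{eq:phi}, $\psi\sim\phi$ is then regularly varying with index $\alpha$, which implies the doubling condition. From now on we assume only the doubling condition. It gives $h(x)\asymp x$ and $u(x)\asymp\log x$.

\emph{The two delays agree.} Put $\vartheta_k=G(2\log S_k)$, with $\vartheta_k=-\infty$ if $2\log S_k<x_0$. By \eqref{eq:lin}, $\vartheta_k\ge\theta_k-o_\PP(1)=k-T_k-o_\PP(1)$ on $\Ss$. Now take $L=\Gamma(k)$. For all $x\ge0$ we have $K\one_J(x)\ge\Psi(\varpi(L)/4)\ge\Psi(L)u(L)^{-C}$. So Lemma~\ref{lem:pred} with $r=1$ gives $\vartheta_k\le k-T_{k+1}+o_\PP(1)$. Hence $T_0=T_1=T$, and $k-\vartheta_k\to T$ in probability.

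\emph{Sharper estimates.} By the doubling condition, $\int_0^L\psi(|x-z|)\psi(|z-y|)\,dz\asymp L\psi(L)^2$ for $x,y\le3L$. For large $j$, Lemma~\ref{lem:adia} applies to the whole block $\mathbb B_j$, and its error term is $O(1)$ because $h\ge\e^{cu}$. Within a block we therefore have, for $n\ge1$, $x\le2L_0$ and $y\le L_n$,
\begin{equation}\label{eq:sharp}
\Ww_n^\pm(x,y)\le C\e^{(L_n-L_0)/2}/L_n,\qquad\int_0^{L_n}\Ww_n^\pm(x,y)\,dy\ge c\,\e^{(L_n-L_0)/2}.
\end{equation}
Condition on $\Ff_k$ and suppose that $t=\vartheta_k$ is large. Put $L=\Gamma(t)$ and $u=u(L)$. Then $\TT_k$ has score $\e^{L/2}$, and all its ages are at most $L$. Moving the barrier by a fixed age $b$ at every later change of block changes its time by $O(b/u)$ in total.

First repeat the proof of Lemma~\ref{lem:up}, using \eqref{eq:sharp} and the weights $\Mm_i=\e^{L_i/2}$. Start the barrier at $L$ plus a large constant. At each change of block, raise it by a constant so large that the bound on $F$ halves from one stretch to the next. Then the barrier is never crossed with probability at least $\frac12$, and the admissible particles have expected score $O(\e^{L_n/2})$ after $n$ generations. Thus, for some constant $C_1$,
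\begin{equation}\label{eq:atom1}
\PP(T\ge k-t-C_1/u\mid\Ff_k)\ge\tfrac12 .
\end{equation}

Next consider a population with ages at most $L_0+b$ and score at least $A\e^{L_0/2}$. The computation in Lemma~\ref{lem:low}, with \eqref{eq:sharp}, shows that for each $n$ within the block its admissible descendants have score at least $cA\e^{L_n/2}$ with probability at least $1-C_b/A$. Fix $b$ with $c\,\e^{b/2}\ge2$. If we lower the barrier by $b$ at each change of block, the factor $A$ doubles from one stretch to the next. So the total failure probability is at most $2C_b/A$.

Apply this to $A^2$ independent copies of the population $\TT_k$, where $A\ge4C_b$ is a fixed integer, with $L_0=L+2\log A$. For each $n$, with probability at least $\frac12$, their descendants have total score at least $c\,\e^{L_n/2}$, where
\[
G(L_n)\ge t+n+(\tfrac12\log A-C_2)/u
\]
and $C_2$ does not depend on $A$. So a single copy has score at least $cA^{-2}\e^{L_n/2}$ with probability at least $1/(2A^2)$. Choose $A$ with $\frac12\log A>C_1+C_2$, and let $n\to\infty$ along a subsequence on which $k+n-\vartheta_{k+n}\to T$ almost surely. We obtain
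\begin{equation}\label{eq:atom2}
\PP(T<k-t-C_1/u\mid\Ff_k)\ge1/(2A^2).
\end{equation}

\emph{No atoms.} Let $s\in\mathbb R$. By \eqref{eq:atom1} and \eqref{eq:atom2}, $\PP(T=s\mid\Ff_k)\le1-1/(2A^2)$ whenever $\vartheta_k$ is large. On $\{T=s\}$ we have $\vartheta_k\to\infty$ in probability, while this conditional probability tends to one by L\'evy's zero--one law. Hence $\PP(T=s)=0$.

It follows that $T+T'$ has a continuous distribution function. So the probability that $t_N+T+T'$ is within $\eps$ of an integer tends to zero with $\eps$, uniformly in $N$. Since $D(t)=\lceil t+T+T'\rceil$, the claim follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Under \eqref{eq:alpha} we have $\ell(x)\sim(1+\alpha)\log x$, which gives the first claim. Under the stronger assumption, $\log\Lambda(k)=\log k-\alpha\log\log k+\mathrm{const}+O(1/\log k)$. By \eqref{eq:phi}, for some $a>0$,
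\[
\phi(t)=at^\alpha\big(1+2\alpha^2t^{-1}\log t+O(t^{-1})\big).
\]
Moreover $\int_0^x|\psi-\phi|=O(x^\alpha)$. So, as a function of $s\in[0,1]$,
\[
\frac{\psi(xs)}{ax^\alpha}=s^\alpha+2\alpha^2\,\frac{\log x}x\,s^{\alpha-1}+O(1/x)\qquad\text{in }L^1 .
\]

Let $H[\chi]$ be the operator \eqref{eq:H} on $L^2([0,1]\times\{0,1\})$ with $\psi$ replaced by $\chi$. Its norm is at most $C\|\chi\|_1$. The top eigenvalue $\lambda_*$ of $H[s^\alpha]$ is simple by irreducibility. Let $\varphi_*$ be its normalised eigenfunction, and put $\sigma=\ip{\varphi_*}{H[s^{\alpha-1}]\varphi_*}/\lambda_*$ and
\begin{equation}\label{eq:consts}
c_f=(a\lambda_*)^{1/(1+\alpha)},\qquad b_f=\frac1{1+\alpha}+\frac{2\alpha^2\sigma}{(1+\alpha)^2}.
\end{equation}
First order perturbation theory gives $\ell(x)=(1+\alpha)\log(c_fx)+2\alpha^2\sigma x^{-1}\log x+O(1/x)$. Inserting this into \eqref{eq:tN} proves \eqref{eq:li}.

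If $f(k)=\frac k2+\beta$, then $\psi=\beta$ and $\rho=1+1/(2\beta)$. The component of the eigenfunction with mark $0$ satisfies
\[
\varphi''=-\frac{\beta}{2\lambda^2}\,\varphi,\qquad\varphi'(0)=0,\qquad\lambda\varphi(x)=\beta\int_0^x\varphi .
\]
So $\varphi(y)$ is proportional to $\cos(\omega y)$, where $\omega=\sqrt{\beta/2}/\lambda$ and $\cot(\omega x)=\sqrt{2\beta}$. Hence $\lambda(x)=c_fx$, and \eqref{eq:li} follows again.
\end{proof}

\appendix
\section{Further calculations: the path estimate}\label{app}

Norms and inner products are those of $L^2([0,\infty)\times\{0,1\})$. Integrals over ages include the sum over the two marks, and $|\cdot|$ applied to a function at a given age is the Euclidean norm over the marks. Let $P_L$ be the restriction to ages at most $L$, and put $H_L=P_LHP_L$. Let $\varphi_L\ge0$ be a normalised eigenfunction of $H_L$ for $\lambda(L)$, and let $\bar\varphi_L=H\varphi_L/\lambda(L)$ be its extension to all ages. With $h=h(L)$, put
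\[
I^0=[0,h/4]\times\{0\},\qquad I^1=[L-h/4,L]\times\{0\},\qquad I=I^0\cup I^1 .
\]

Let $\tilde H$ be the kernel \eqref{eq:H} with $\psi$ replaced by $\psi^+$ or by $\psi^-$. Along a path of positive weight with end marks $0$, exactly the peaks are allowed to carry the mark $1$. Hence $\Ww_n^\pm$ is the kernel of $\tilde HP_{L_1}\tilde H\cdots P_{L_{n-1}}\tilde H$ at marks zero. By Lemma~\ref{lem:corr}(i) and Schur's test,
\begin{equation}\label{eq:pert}
\tilde H\asymp H\ \text{ pointwise},\qquad\|\tilde H_L-H_L\|\le C\Psi(L)/h .
\end{equation}

\begin{lem}[Spectral estimates]\label{lem:spec}
Let $L$ be large, and evaluate $\lambda,\psi,\Psi,h$ at $L$.
\begin{enumerate}
\item[(i)] We have $\lambda\asymp\Psi$ and $\varphi_L\ge ch^{-1/2}$ on $I$. On ages up to $L+h$, the function $\bar\varphi_L$ is bounded by $Ch^{-1/2}$ and has Lipschitz constant $Ch^{-3/2}$, and $HP_L1\le CH\one_I$.
\item[(ii)] The eigenvalue $\lambda$ is simple, and all other eigenvalues are at most $(1-c)\lambda$.
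\item[(iii)] Let $\Delta=|L'-L|/h$ be small. Then $\|H_{L'}-H_L\|\le C\lambda\sqrt\Delta$ and $\|\varphi_{L'}-\varphi_L\|\le C\sqrt\Delta$. On ages up to $L+h$ we have $|\bar\varphi_{L'}-\bar\varphi_L|\le C\sqrt{\Delta/h}$. Moreover
\[
\ell(L')-\ell(L)=(L'-L)|\bar\varphi_L(L)|^2+O(\Delta^{3/2}).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Schur's test gives $\lambda\le C\Psi$. By \eqref{eq:down}, $H\ge\psi/2$ on $I^0\times I^1$, so $\lambda\ge c\Psi$. For ages $x\le L+h$ we have $\|P_LH(x,\cdot)\|\le C\Psi h^{-1/2}$, which bounds $\bar\varphi_L$. On this range the entries of $H$ are functions of $x-y$ with total variation $O(\psi)$, which gives the Lipschitz bound.

Next, $HP_L1(x,i)\le C\Psi(x)+C\one\{i=0\}\Psi((L-x)^+)$. Since $h(x)\le2h$, \eqref{eq:down} gives $H\one_{I^0}(x,i)\ge c\Psi(x)$. By symmetry $H\one_{I^1}(x,0)\ge c\Psi((L-x)^+)$. So $HP_L1\le CH\one_I$.

It follows that $\varphi_L\le Ch^{-1/2}H\one_I/\lambda$, and hence $1=\ip{\varphi_L}{\varphi_L}\le Ch^{-1/2}\ip{\varphi_L}{\one_I}$. So $\varphi_L$ has integral at least $c\sqrt h$ over $I^0$ or over $I^1$. Applying the eigenvalue equation twice gives the lower bound on all of $I$.

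(ii) By (i), $\varphi_L\asymp h^{-1/2}H_L1/\lambda$. Consider the Markov kernel $\mathsf P(x,dy)=H(x,y)\varphi_L(y)\,dy/(\lambda\varphi_L(x))$. From any state it enters $I$ with probability at least $c$. From either interval of $I$ it dominates a constant multiple of the uniform law on the other. Hence $\frac12(\mathsf P^2+\mathsf P^3)$ dominates a constant multiple of the uniform law on $I^0$, and so contracts oscillations by a factor $1-c$. If $\chi\perp\varphi_L$ is an eigenfunction with eigenvalue $z\lambda>0$, then $\chi/\varphi_L$ is bounded and not constant. Thus $\frac12(z^2+z^3)\le1-c$.

(iii) The first bound holds for the Hilbert--Schmidt norm. The second follows from it and (ii), and the third from the Cauchy--Schwarz inequality. Computing $\ip{\varphi_{L'}}{H\varphi_L}$ in two ways gives
\[
\frac{\lambda(L')}{\lambda(L)}=1+\frac{\int_L^{L'}\bar\varphi_L\bar\varphi_{L'}}{\int_0^L\bar\varphi_L\bar\varphi_{L'}}.
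\]
The denominator is $1+O(\sqrt\Delta)$, and the last claim follows.
\end{proof}

From now on $Q=2^j$, and the barrier is as in Proposition~\ref{prop:path}, so that $u\asymp Q$. A subscript $k$ denotes evaluation at $L_k$. Put $\Delta_k=Q/h_k$ and $\Pi_k=\e^{L_k/2}/\sqrt{L_k}$. By \eqref{eq:harm}, $\sum\Delta_k\le CQ$.

\begin{lem}[Slowly moving barrier]\label{lem:adia}
Let $L_0,\dots,L_n$ be a stretch of the barrier on which $h\ge Q^{6/5}$, read forwards or backwards. Let $w_0$ be a nonnegative function or a point mass, supported on ages at most $L_0$, and put $w_{k+1}=P_{k+1}\tilde Hw_k$. Then, for $k\ge2$, we have $w_k\ge c\|w_k\|h_k^{-1/2}$ on $I_k^0$ or on $I_k^1$. Moreover, for $n\ge2$,
\[
\log\frac{\|w_n\|}{\|w_2\|}=\Big|\log\frac{\Pi_n}{\Pi_2}\Big|+O\Big(1+\sum_k\Delta_k^{3/2}\Big).
\]
The error term is $O(Q^{9/10})$.
\end{lem}

\begin{proof}
Write $\Delta=\Delta_k\le Q^{-1/5}$ and $h=h_k$. The steps $\delta_k=L_{k+1}-L_k$ satisfy $|\delta_k|\asymp\Delta h$ and $\delta_{k+1}/\delta_k=1+O(1/h)$.

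Put $a_k=\ip{\varphi_k}{w_k}$. By Lemma~\ref{lem:spec}(i), for $k\ge1$ we have $\|w_k\|_1\le C\int_{I_k}w_k$, and so $a_k\asymp h^{-1/2}\|w_k\|_1$. Hence $w_{k+1}\ge c\lambda_ka_kh^{-1/2}$ on $I^0_{k+1}$ or on $I^1_{k+1}$. Also $\|w_{k+1}\|\le C\lambda_kh^{-1/2}\|w_k\|_1\le C\lambda_ka_k$. This proves the first claim. It also shows that $\hat w_k=w_k/a_k$ has norm of order one for $k\ge2$. By \eqref{eq:pert},
\begin{equation}\label{eq:ak}
\frac{a_{k+1}}{a_k}=\lambda_{k+1}\big(\ip{\bar\varphi_{k+1}}{\hat w_k}+O(1/h)\big).
\end{equation}

Write $P_k\bar\varphi_{k+1}=\gamma_k\varphi_k+r_k$ with $r_k\perp\varphi_k$, so that $\ip{\bar\varphi_{k+1}}{\hat w_k}=\gamma_k+\ip{r_k}{\hat w_k}$. Put $A_k=H_k/\lambda_k$. The eigenvalue equation for $\varphi_{k+1}$ reads
\[
\Big(\frac{\lambda_{k+1}}{\lambda_k}-A_k\Big)P_k\bar\varphi_{k+1}=s_k:=\frac1{\lambda_k}\int_{L_k}^{L_{k+1}}P_kH(\cdot,y)\bar\varphi_{k+1}(y)\,dy,
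\]
where the integral is oriented. We have $\|s_k\|\le C\Delta$. For $|y-L_k|\le C|\delta_k|$, the bound on the total variation of $H$ gives $\|P_k(H(\cdot,y)-H(\cdot,L_k))\|\le C\lambda_k\sqrt{\Delta/h}$. Together with Lemma~\ref{lem:spec}, this yields $\|s_{k+1}-s_k\|\le C\Delta^{3/2}$.

Let $\mathsf R_k=(1-A_k+\varphi_k\otimes\varphi_k)^{-1}-\varphi_k\otimes\varphi_k$ be the inverse of $1-A_k$ on $\varphi_k^\perp$. By Lemma~\ref{lem:spec}, $\|\mathsf R_k\|\le C$ and $\|\mathsf R_{k+1}-\mathsf R_k\|\le C\sqrt\Delta$. Since $\lambda_{k+1}/\lambda_k=1+O(\Delta)$, we get $\|r_k\|\le C\Delta$ and $r_k=\mathsf R_ks_k+O(\Delta^2)$. Consequently
\[
\gamma_k^2=1-\int_{L_k}^{L_{k+1}}|\bar\varphi_{k+1}|^2-\|r_k\|^2=1-(\ell_{k+1}-\ell_k)+O(\Delta^{3/2}).
\]

By \eqref{eq:ak} we now have $a_{k+1}/a_k=\lambda_k(1+O(\Delta))$, and so $\|\hat w_{k+1}-A_k\hat w_k\|\le C\sqrt\Delta$. The functions $\chi_k=\mathsf R_k^2s_k$ satisfy $\|\chi_k\|\le C\Delta$ and $\|\chi_{k+1}-\chi_k\|\le C\Delta^{3/2}$. Therefore
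\[
\ip{r_k}{\hat w_k}=\ip{\chi_k}{(1-A_k)\hat w_k}+O(\Delta^2)=\ip{\chi_k}{\hat w_k}-\ip{\chi_{k+1}}{\hat w_{k+1}}+O(\Delta^{3/2}).
\]
These terms telescope. Taking logarithms in \eqref{eq:ak} and using \eqref{eq:harm}, we obtain
\[
\log\frac{a_n}{a_2}=\sum_{k=2}^{n-1}\frac{\ell_k+\ell_{k+1}}2+O\Big(1+\sum_k\Delta_k^{3/2}\Big).
\]

By \eqref{eq:tN}, the time derivative of $\frac12(\Gamma-\log\Gamma)$ is $\ell(\Gamma)+O(Q/h^2)$. By Lemma~\ref{lem:spec}(iii) and \eqref{eq:flow}, the function $\ell\circ\Gamma$ is affine over one step up to an error $O(\Delta^{3/2}+1/h)$. So $|\log(\Pi_{k+1}/\Pi_k)|=\frac12(\ell_k+\ell_{k+1})+O(\Delta^{3/2}+1/h)$, which proves the formula. Finally, $\sum\Delta_k^{3/2}\le Q^{-1/10}\sum\Delta_k\le CQ^{9/10}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $\omega_j$ be the oscillation of $1/h$ on $\{Q/4\le u\le8Q\}$. Since $1/h$ is monotone, $\sum\omega_j<\infty$. We write $E$ for constant multiples of $Q^{9/10}+Q\omega_j$, which may increase from line to line. The final multiple is $E_j$.

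On ages $x\le L_k$ and $y\le L_{k+1}$ define
\[
\Bb_k(x,y)=\frac{\Mm_k(x)}{\sqrt{L_k}}\,\tilde H(x,y)\,\frac{\sqrt{L_{k+1}}}{\Mm_{k+1}(y)},\qquad\Bb_{i,l}=\Bb_i\cdots\Bb_{l-1}.
\]
Put $\mathcal J_k=[0,2\varpi(L_k)]\times\{0\}$, which is contained in $[0,h(L_{k+a})/4]\times\{0\}$ for $|a|\le1$. It suffices to prove the following.
\begin{enumerate}
\item[(a)] $\Bb_k(x,y)\le\e^E(L_kL_{k+1})^{-1/2}$.
\item[(b)] $\|\Bb_{i,l}\|\le\e^E$.
\item[(c)] $\Bb_{i,l}(x,y)\ge\e^{-E}(L_iL_l)^{-1/2}$ if $l-i$ is even, $x\in\mathcal J_i$ and $y\in\mathcal J_l$.
\end{enumerate}
Indeed, (c) is the lower bound. The upper bound follows by using (a) for the first and last steps and (b) in between.

The function $h$ is monotone and grows by $O(Q)$ per step. So the barrier splits at an even index into a first part with $h\le2Q^{6/5}$ and a second part with $h\ge Q^{6/5}$, one of which may be empty. Bound (b) is multiplicative. So is (c), since $\mathcal J_k$ has length at least $cL_k/Q$. We may therefore treat the two parts separately.

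\smallskip\noindent\emph{The case $h\ge Q^{6/5}$.} Here $\Mm_k/\sqrt{L_k}\asymp\Pi_k$ by \eqref{eq:flow}, and $\Bb_k\le C/h_k\le CQ/L_k$. This gives (a), and (b) follows from Lemma~\ref{lem:adia}.

For (c), let $x\in\mathcal J_i$. Then $\Bb_i(x,\cdot)\ge c/h_i$ on $I^1_{i+1}$, and $\Bb_{i,i+2}(x,\cdot)\ge c/h_i$ on $I^0_{i+2}$. By Lemma~\ref{lem:adia}, for every $k>i$,
\begin{equation}\label{eq:side}
\Bb_{i,k}(x,\cdot)\ge\e^{-E}(L_iL_k)^{-1/2}\quad\text{on }I_k^0\text{ or on }I_k^1 .
\end{equation}
Reading the barrier backwards gives the analogous statement for $\Bb_{k,l}(\cdot,y)$, where $y\in\mathcal J_l$ and $k<l$.

Call $I_k^a$ \emph{in phase} if $a\equiv k-i\bmod2$. If \eqref{eq:side} holds in phase for all $k\le l$, we are done. Otherwise let $k$ be the first index at which it fails in phase. It then holds at $k$ on the other interval. It also holds in phase up to a constant factor, by one step from $k-1$. If $k=l$, this proves (c). If $k<l$, integrate against the backward bound over the interval on which that bound holds. As $h_k\ge cL_k/Q$, we obtain (c).

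\smallskip\noindent\emph{The case $h\le2Q^{6/5}$.} Here $L_k\le CQ^{11/5}$, so powers of $L_k$ can be absorbed into $\e^E$, and there are $O(Q^{6/5})$ steps. Put
\[
\eta_k=\sup_{[L_k,L_{k+3}]}h'+\log\frac{h_{k+3}}{h_k},\qquad\eps_k=\eta_k^{1/3}+\frac1{h_k}.
\]
Recall that $h'=1-gh$ with $g$ decreasing. Hence $h'(x)\le h'(x')+\log(h(x')/h(x))$ for $x\le x'$. Averaging over $x'\in[L_{k+3},L_{k+4}]$ and summing over $k$ gives $\sum\eta_k\le CQ^{1/5}$. By H\"older's inequality and \eqref{eq:harm},
\begin{equation}\label{eq:epssum}
\sum_k\eps_k\le CQ^{13/15}.
\end{equation}

\emph{Step 1: approximation of rank two.} On ages $x\le L$, with $h=h(L)$, put
\[
\mathbf a_L(x,i)=\sqrt{2/h}\,\e^{-x/h}\one\{i=0\},\qquad\mathbf b_L(x,i)=\sqrt{2/(\rho h)}\,(\rho-1)^{i/2}\e^{-(L-x)/h}.
\]
Since $\e^{-L/h}\le h'(L)$, these two functions are orthonormal up to $O(\sqrt{h'(L)})$. By \eqref{eq:exp} and Schur's test,
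\begin{equation}\label{eq:ab}
\big\|H_L-\tfrac12\sqrt\rho\,\Psi(L)(\mathbf a_L\otimes\mathbf b_L+\mathbf b_L\otimes\mathbf a_L)\big\|\le Ch'(L)\Psi(L).
\end{equation}
Hence $\ell=\bar u+O(\sqrt{h'})$, where $\bar u=u+\log(\frac12\sqrt\rho)$.

\emph{Step 2: the length of a double step.} Put $\zeta_k=1/h_k-1/h_{k+2}$. Let $\varkappa$ be the slope of the chord of $\bar u$ over $[L_k,L_{k+2}]$. On this interval $1/h=\varkappa+O(\zeta_k)$, and $\ell$ differs from the chord by $O(Q\zeta_k+\eps_k)$. Put $e_k=\eps_k+Q\zeta_k+Q/L_k$. The identity $G(L_{k+2})-G(L_k)=2$ then becomes
\[
\frac{\log(\bar u_{k+2}/\bar u_k)}{\artanh(2\varkappa)}=2+O(e_k/Q).
\]
The numerator equals $2\artanh\big(\varkappa(L_{k+2}-L_k)/(\bar u_k+\bar u_{k+2})\big)$. Therefore
\begin{equation}\label{eq:double}
\tfrac12(L_{k+2}-L_k)=\ell_k+\ell_{k+2}+O(e_k).
\end{equation}
We have $\sum\zeta_k\le2\omega_j$ and $\sum Q/L_k\le C\log Q$, so $\sum e_k\le E$.

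\emph{Step 3: upper bounds.} Call ages below the dividing point young and the others old. Split $\sqrt{L_k/L_{k+1}}\,\Bb_k$ into four blocks accordingly.
\begin{itemize}
\item By \eqref{eq:pert} and the definition of $\Yy$, the block from young to old has norm at most $1+C/h_k$.
\item The block from old to young involves only ages up to $L_k$. Its norm is at most $(1+C/h_k)\lambda_k\lambda_{k+2}\e^{-(L_{k+2}-L_k)/2}$, which is $\e^{O(e_k)}$ by \eqref{eq:double}.
\item In the two diagonal blocks, ages differ by at most $0.6L_k$. By \eqref{eq:flow}, the ratio of the weights is $\lambda_k^{-1}\e^{O(Q/h_k)}$. By \eqref{eq:down} and $Q=o(L_k)$, these blocks have norm at most $C\e^{-L_k/(3h_k)}\le C\eps_k$.
\end{itemize}
The whole operator thus has norm at most $\e^{Ce_k}$, which proves (b). The same three cases, together with $\psi\le\Psi$ for large arguments, give (a).

\emph{Step 4: lower bound.} Consider the double steps from $k$ to $k+2$, for $k\equiv i\bmod2$. By \eqref{eq:double}, $\Yy(t+k+2)/\Yy(t+k)=\lambda_{k+1}^2\e^{O(e_{k+1})}$. So we must show that the unnormalised kernel is at least $\e^{-E}\prod\lambda_{k+1}^2$ on $\mathcal J_i\times\mathcal J_l$. Passing through $I^1_{k+1}$ always gives the crude bound
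\begin{equation}\label{eq:crude}
\tilde H_{k+1}^2(x,y)\ge c\lambda_{k+1}^2/h_{k+1}\qquad\text{for }x,y\in I^0_{k+1}.
\end{equation}

Call the double step \emph{good} if $\eps_k\le\eps_*$, where $\eps_*$ is a small constant. Restrict to young ages at the times $k$ and $k+2$, which can only decrease the kernel. By \eqref{eq:pert} and \eqref{eq:ab}, a good double step then acts as
\[
w\longmapsto\lambda_{k+1}^2\big(\ip w{\mathbf a_{k+1}}\,\mathbf a_{k+3}+O(\eps_k\|w\|)\big).
\]
Here we used that $\|\mathbf a_{k+3}-\mathbf a_{k+1}\|$, the norm of the old part of $\mathbf a_{k+1}$, and the norm of the young part of $\mathbf b_{k+1}$ are all $O(\eps_k)$. If $\|w\|\le2\ip w{\mathbf a_{k+1}}$, the image satisfies the same inequality with $\mathbf a_{k+3}$, and the inner product grows by a factor of at least $\lambda_{k+1}^2(1-C\eps_k)$.

In a maximal run of good double steps, use \eqref{eq:crude} for the first one. It produces a multiple of the indicator function of $I^0$, which satisfies the inequality above. Propagate this function through the run. Before the last double step it is either still this indicator or close to a multiple of $\mathbf a$. In both cases its integral over $I^0$ is at least $c\sqrt h$ times its norm. Use \eqref{eq:crude} again for the last double step.

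Between the windows $\mathcal J$ at its two ends, the run therefore contributes at least $Q^{-C}\prod\lambda_{k+1}^2\e^{-C\eps_k}$. By \eqref{eq:crude}, a single double step, good or not, contributes at least $Q^{-C}\lambda_{k+1}^2$. The number of runs and of double steps that are not good is $O(1+\sum\eps_k)$. By \eqref{eq:epssum}, the total loss in the exponent is $O(Q^{13/15}\log Q)\le E$. This proves (c).
\end{proof}

\end{document}
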